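\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\esssup}{\operatorname{ess\,sup}}

\begin{document}
\title{On the asymptotic profile of nonlinear diffusion driven by a L\'evy operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of integrable solutions of
$u_t = L u^m$ on $\R^N$, where $L$ generates a L\'evy process $X$. No
symmetry, ellipticity or regularity of the jump measure is required. We
show that if $X$ is not confined to a lattice of hyperplanes and is
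attracted by a strictly stable law, possibly with a different
normalization in each direction, then every rescaled solution converges in
$L^1$ to the fundamental solution of the stable equation. This holds for
every $m \neq 1$ above the critical exponent. The fundamental solution is
shown to exist and to be unique. For $m>1$ and isotropic rescaling we also
prove the converse: a common bounded asymptotic profile exists only under
these two conditions on $X$.

The appendix extends the convergence to solutions which change sign.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eqn-u}
\begin{cases}
u_t = L u^m & \mbox{in } \R^N \times (0,\infty)\\
u(\cdot,0) = u_0 \in L^1(\R^N)
\end{cases}
\end{equation}
where $N \ge 1$, $m>0$, $m \neq 1$ and $u^m = |u|^{m-1}u$. Here
\begin{equation*}
Lf = -b\cdot\nabla f + \tr(Q \nabla^2 f) + \int_{\R^N}
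\big( f(\cdot-z) - f + \mathbf 1_{|z|\le 1}\, z\cdot \nabla f \big)\,\nu(dz)
\end{equation*}
is a L\'evy operator: $b \in \R^N$, the matrix $Q$ is symmetric and
non-negative, and $\nu\ge0$ is a measure on $\R^N\setminus\{0\}$ with
$\int \min(1,|z|^2)\,\nu(dz)<\infty$. It generates the semigroup
$f \mapsto \pi_t * f$, where $\pi_t$ is the law at time $t$ of a L\'evy
process $X$. With $\hat f(\xi) = \int e^{i\xi\cdot x} f\,dx$, the exponent
$\psi$ of $L$ is defined by
$$\E\, e^{i\xi\cdot X_t} = e^{-t\psi(\xi)}, \qquad \widehat{Lf} = -\psi \hat f.$$
By a solution of \eqref{eqn-u} we always mean the mild solution, which is
constructed in section \ref{sec-prelim}.

Equation \eqref{eqn-u} describes particles which follow the paths of $X$
at a rate proportional to the power $m-1$ of their density. It contains the
porous medium and fast diffusion equations, their fractional and
anisotropic versions, the zero order equation $u_t = J*u^m - u^m$, and the
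conservation law $u_t + (u^m)_x = 0$.

When $m=1$, the large time behavior is the subject of classical limit
theorems. The possible profiles are the stable densities, and each occurs
for the processes in its domain of attraction, see \cite{GK}, \cite{St}.
When $m\neq 1$, the answer has been known for particular operators.
Convergence to the Barenblatt solution for $L=\Delta$ goes back to Friedman
and Kamin \cite{FK}. The conservation law was treated by Liu and Pierre
\cite{LP}, and local equations with dominating convection in \cite{EFL}.
V\'azquez \cite{V} constructed the fundamental solution for the fractional
Laplacian and proved that it is an attractor. The closest results to ours
are those of de Pablo, Quir\'os and Rodr\'iguez \cite{PQR} and, for fast
diffusion, of de Pablo, Quir\'os and Ruiz-Cases \cite{PQRC}. In \cite{PQR}
the jump kernel is radial, comparable to $|z|^{-N-\sigma}$ near the origin,
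and asymptotic to a multiple of the same power at infinity. The singularity
at the origin is needed there because compactness comes from H\"older
estimates. A lattice model with a Barenblatt limit is studied in
\cite{ABCL}. For general symmetric L\'evy operators, well-posedness was
proved by del Teso, Endal and Jakobsen \cite{TEJ} and smoothing effects by
Bonforte and Endal \cite{BE}, but to our knowledge their asymptotic
profiles have remained unknown.

Our aim is to settle this question for general L\'evy operators, symmetric
or not. We make two hypotheses.

\begin{enumerate}
\item[(H1)] $\psi(\xi)\neq 0$ for all $\xi \neq 0$.
\item[(H2)] There are continuous increasing functions
$a_i:[0,\infty)\to[1,\infty)$, regularly varying at infinity with indices
$e_i>0$, such that $A(r) = \operatorname{diag}(a_1(r),\dots,a_N(r))$
satisfies
$$\psi_r(\xi) := r\,\psi(A(r)^{-1}\xi) \to \psi_0(\xi) \qquad \mbox{as } r \to\infty,$$
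locally uniformly, and $\psi_0(\xi)\neq0$ for all $\xi\neq0$.
\end{enumerate}

The first says that $X$ does not stay in a periodic family of parallel
hyperplanes. The second says that $A(r)^{-1}X_r$ converges in law, without
centering. Its limit $\psi_0$ is the exponent of a L\'evy operator $L_0$,
and with $E = \operatorname{diag}(e_1,\dots,e_N)$ we have
\begin{equation}\label{eqn-stable}
\psi_0(s^E\xi) = s\,\psi_0(\xi) \quad (s>0), \qquad \psi_0(\xi)\neq 0 \quad (\xi\neq0).
\end{equation}
For scalar $A(r)$, (H2) means that $X$ lies in the strict domain of
attraction of a strictly $\alpha$-stable law which is not carried by a
proper linear subspace, and then $E=\alpha^{-1}I$. We set
\begin{equation}\label{eqn-parameters}
\kappa = \tr E, \qquad m_c = \Big(1-\frac1\kappa\Big)_+, \qquad
\gamma = 1+\kappa(m-1), \qquad p = \max\Big(1,\frac1m\Big).
\end{equation}
For $L_0=-(-\Delta)^{\alpha/2}$ this is the usual critical exponent
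$m_c=(N-\alpha)_+/N$.

A \emph{fundamental solution} of mass $M$ is a non-negative function $w$
on $\R^N\times(0,\infty)$ with the following properties: for every $s>0$
it is the solution of $w_t = L_0w^m$ on $t\ge s$ with data
$w(s)\in L^1\cap L^\infty$, and
$$\int_0^1 \|w(t)^m\|_p\,dt<\infty, \qquad
w(t)\to M\delta_0 \ \mbox{ in } \mathcal D'(\R^N) \mbox{ as } t \to 0.$$

Our first Theorem provides the profiles. It allows singular and one-sided
jump measures, as well as drift.

\begin{thm}\label{thm-fundamental}
Let $\psi_0$ be a L\'evy exponent satisfying \eqref{eqn-stable}, and let
$m>m_c$, $m\neq1$. For every $M>0$ there is exactly one fundamental
solution of mass $M$. It has the form
\begin{equation}\label{eqn-baren}
B_M(x,t) = t^{-\kappa/\gamma}\,F_M(t^{-E/\gamma}x),
\end{equation}
where $F_M \in L^1\cap L^\infty$ has integral $M$ and is non-decreasing in
$M$.
\end{thm}

To state the convergence, let $D(r)=\det A(r)$ and $t(r) = rD(r)^{m-1}$.
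For $m>m_c$ the function $t(r)$ is regularly varying with index
$\gamma>0$, so it takes all positive values. The rescaled function
\begin{equation}\label{eqn-rescaled}
u_r(x,s) = D(r)\,u\big(A(r)x,\ t(r)s\big)
\end{equation}
solves $\partial_s u_r = L_r u_r^m$, where $L_r$ has exponent $\psi_r$.

\begin{thm}\label{thm-main}
Assume {\rm (H1)} and {\rm (H2)}, and let $m>m_c$, $m\neq1$. Let $u$ solve
\eqref{eqn-u} with $u_0\ge0$ and $M=\int u_0\,dx>0$. Then
$$D(r)\,u\big(A(r)x,\,t(r)\big) \to F_M(x) \qquad \mbox{in } L^1(\R^N), \mbox{ as } r\to\infty.$$
\end{thm}

It is natural to wonder if other operators produce other profiles. For
$m>1$ and isotropic rescaling they do not.

\begin{thm}\label{thm-converse}
Let $m>1$ and let $L$ be any L\'evy operator. The following are
equivalent.
\begin{enumerate}[\rm (i)]
\item There are a function $a(t)>0$ and a bounded probability density $F$
such that, for every probability density $u_0$,
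$$a(t)^N u(a(t)x,t)\to F(x) \qquad \mbox{in } L^1(\R^N), \mbox{ as } t\to\infty.$$
\item {\rm (H1)} holds, and {\rm (H2)} holds with scalar matrices $A(r)$.
\end{enumerate}
In this case $F$ is, up to a mass preserving dilation, the profile $F_1$
of Theorem \ref{thm-fundamental}.
\end{thm}

Processes with finite variance give the following special case.

\begin{cor}\label{cor-variance}
Assume {\rm (H1)}, and let $X_1$ have mean $\mu$ and finite covariance
matrix $\Sigma$. Let $u$ and $M$ be as in Theorem \ref{thm-main} and
$m \neq 1$. Then $\|u(t)-B_M(t)\|_1\to0$ as $t\to\infty$ in each of the
following cases.
\begin{enumerate}[\rm (i)]
\item $\mu=0$, $m>\frac{(N-2)_+}{N}$, and $B_M$ is the classical
Barenblatt solution of the equation $w_t=\frac12\tr(\Sigma\nabla^2w^m)$.
\item $\mu=(\mu_1,0,\dots,0)\neq0$, $m>\frac{N-1}{N+1}$, and $B_M$ is the
fundamental solution of
$w_t+\mu_1\partial_1w^m=\frac12\sum_{i,j\ge2}\Sigma_{ij}\partial_{ij}w^m$.
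\end{enumerate}
\end{cor}

This covers $u_t=J*u^m-u^m$ for every probability density $J$ with a
finite second moment. Theorem \ref{thm-main} also applies to
$L=-\sum_i(-\partial_i^2)^{\alpha_i/2}$ with unequal orders. For a radial
jump kernel asymptotic to $|z|^{-N-2}$ at infinity, it yields the classical
Barenblatt profile on the length scale $(t\log t)^{1/(2+N(m-1))}$.

\begin{rem}
Our results are restricted to pure powers. For the kernels it treats,
\cite{PQR} allows more general nonlinearities and obtains uniform
convergence. We do not prove a converse for $m<1$ or for anisotropic
rescaling.
\end{rem}

Section \ref{sec-prelim} constructs the solutions and their $L^1$
contraction semigroup. In section \ref{sec-stable} we prove uniqueness of
the fundamental solution, by trapping its time integral between time
translates of that of any other one. This use of potentials follows ideas
of Pierre \cite{P} and of Herrero and Pierre \cite{HP}. Section
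\ref{sec-general} contains the proof of Theorem \ref{thm-main}, along the
rescaling scheme of Kamin and V\'azquez \cite{KV}. The difficulty is that
$L$ may have no regularizing effect at all. We use the homogeneity of the
equation to compare nearby points at comparable times, and then estimate
time integrals of $u^m$. Pointwise bounds were deduced from such integrals,
through monotonicity in time, by Daskalopoulos and Sesum \cite{DS}. The
use of the resolvent in place of the Green function appears in \cite{BE},
and kernels with compact spectrum are a standard tool in local limit
theorems \cite{St}. Theorem \ref{thm-converse} is proved in section
\ref{sec-converse}.

\section{Preliminary Estimates}\label{sec-prelim}

In this section $L$ is an arbitrary L\'evy operator. We construct the
semigroup of \eqref{eqn-u} and show that it depends continuously on $L$. A
construction for abstract operators is given by Crandall and Pierre
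\cite{CP}. We give a direct one, since we need its maximum principle later.

Let $p'$ be conjugate to $p$, so that $1/p'=(1-m)_+$. We will often use
\begin{equation}\label{eqn-power}
\|f^m\|_p\le\|f\|_\infty^{m-1/p}\|f\|_1^{1/p},\qquad
\|f^m-g^m\|_p\le C\|f-g\|_1^{1/p},
\end{equation}
where $C$ depends on $m$ and on a bound for $\|f\|_\infty$ and
$\|g\|_\infty$.

The adjoint $L^*$ maps $C_c^\infty$ into $L^1\cap L^\infty$. Hence $Lg$ is
defined as a distribution for $g\in L^q$, $1\le q\le\infty$. If also
$Lg\in L^q$, then
\begin{equation}\label{eqn-dynkin}
\pi_t*g-g=\int_0^t\pi_s*Lg\,ds,
\end{equation}
as one sees by mollifying $g$. For $\sigma>0$ and an integer $\ell\ge1$,
define the probability measures
$$\rho_\sigma=\frac1\sigma\int_0^\infty e^{-s/\sigma}\pi_s\,ds,\qquad
\Pi_\sigma=\rho_\sigma^{*\ell},\qquad \hat\Pi_\sigma=(1+\sigma\psi)^{-\ell}.$$
By \eqref{eqn-dynkin} we have $g=\rho_\sigma*g-\sigma\rho_\sigma*Lg$, and
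therefore
\begin{equation}\label{eqn-mean}
g=\Pi_\sigma*g-\sigma\sum_{i=1}^\ell\rho_\sigma^{*i}*Lg.
\end{equation}
This identity replaces the mean value property. It gives
\begin{equation}\label{eqn-mean2}
\|g-\Pi_\sigma*g\|_q\le\ell\sigma\|Lg\|_q,\qquad
g\le\Pi_\sigma*g+\ell\sigma\|(Lg)_-\|_\infty.
\end{equation}

We write $L_n\to L$ if the exponents converge locally uniformly.

\begin{lem}\label{lem-operators}
If $L_n\to L$ and $\chi\in C_c^\infty$, then $L_n^*\chi\to L^*\chi$ in
$L^1\cap L^\infty$.
\end{lem}

\begin{proof}
Since $|\psi_n|^{1/2}$ is subadditive, $|\psi_n|\le C(1+|\xi|^2)$
uniformly in $n$. Fourier inversion then gives uniform convergence. Outside
the support of $\chi$ we have $L_n^*\chi(x)=\int\chi(x+z)\,\nu_n(dz)$.
Averaging $1-\cos\xi\cdot z$ over $|\xi|\le1/R$ shows that
$$\nu_n(|z|>R)\le C\sup_{|\xi|\le1/R}\re\psi_n(\xi),$$
which is small for large $R$, uniformly in $n$. Thus the tails of
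$L_n^*\chi$ are uniformly small in $L^1$.
\end{proof}

\begin{lem}\label{lem-max}
Let $Z, LZ\in L^\infty$ and $K_0\in\R$. Assume that for each $\delta>0$
there is $c>0$ such that $LZ\ge c$ a.e.\ on $\{Z>K_0+\delta\}$. Then
$Z\le K_0$ a.e.
\end{lem}

\begin{proof}
Suppose that $K=\esssup Z>K_0$. Let $\delta=(K-K_0)/2$, with its constant
$c$, and let $Z_\epsilon=\omega_\epsilon*Z$ be a standard mollification.
Since $K-Z\ge\delta$ on $\{Z\le K_0+\delta\}$, we have
$\omega_\epsilon*\mathbf 1_{\{Z\le K_0+\delta\}}\le(K-Z_\epsilon)/\delta$.
Hence
$$LZ_\epsilon\ge c-(c+\|LZ\|_\infty)\,\frac{K-Z_\epsilon}{\delta}.$$
As $\sup Z_\epsilon\to K$, we may fix $\epsilon$ so that
$LZ_\epsilon(x_n)\ge c/2$ along a maximizing sequence $x_n$ for
$Z_\epsilon$. A subsequence of $Z_\epsilon(x_n+\cdot)$ converges, boundedly
and locally in $C^2$, to a function $Y$ with a maximum at the origin. By
dominated convergence $LZ_\epsilon(x_n)\to LY(0)\le0$, a contradiction.
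\end{proof}

\begin{lem}\label{lem-elliptic}
Let $\lambda>0$ and consider the equation
\begin{equation}\label{eqn-elliptic}
u-\lambda Lu^m=f.
\end{equation}
Bounded solutions with bounded data $f\le \tilde f$ satisfy
$u\le \tilde u$. For $f\in L^1\cap L^\infty$ there is a unique bounded
solution $u=J_\lambda f$, and
\begin{equation}\label{eqn-contract-ell}
\|J_\lambda f\|_\infty\le\|f\|_\infty,\qquad
\int(J_\lambda f-J_\lambda\tilde f)_+\,dx\le\int(f-\tilde f)_+\,dx.
\end{equation}
Moreover, $J_\lambda f\to f$ in $L^1$ as $\lambda\to0$.
\end{lem}

\begin{proof}
The function $Z=u^m-\tilde u^m$ satisfies $\lambda LZ\ge u-\tilde u$. The
right hand side is bounded below by a positive constant on each set
$\{Z>\delta\}$, so Lemma \ref{lem-max} gives comparison and uniqueness.

For existence, replace $L$ by $v\mapsto n(\pi_{1/n}*v-v)-v/n$. With
$v=u^m$ the equation becomes
$$h(v):=v^{1/m}+\lambda\Big(n+\frac1n\Big)v=f+\lambda n\,\pi_{1/n}*v.$$
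The map $v\mapsto h^{-1}(f+\lambda n\,\pi_{1/n}*v)$ is a strict contraction
of $L^1$ which preserves the set $|v|\le\|f\|_\infty^m$. Let $v_n=u_n^m$ be
its fixed point. For two data we have
$$(u_n-\tilde u_n)_++\lambda\Big(n+\frac1n\Big)(v_n-\tilde v_n)_+
\le(f-\tilde f)_++\lambda n\,\pi_{1/n}*(v_n-\tilde v_n)_+.$$
Integration gives \eqref{eqn-contract-ell} for $u_n$. Applied to translates
of $f$, it shows that $u_n$ is precompact in $L^1_{\rm loc}$. The exponents
$n(1-e^{-\psi/n})$ converge to $\psi$, so by Lemma \ref{lem-operators}
every limit solves \eqref{eqn-elliptic}. Fatou's lemma gives
\eqref{eqn-contract-ell}.

Finally, as $\lambda\to0$ the family $J_\lambda f$ is precompact in
$L^1_{\rm loc}$ for the same reason, and it tends to $f$ in distributions.
Since $\|J_\lambda f\|_1\le\|f\|_1$, it converges in $L^1$.
\end{proof}

Consider the operator $u\mapsto-Lu^m$ on the functions
$u\in L^1\cap L^\infty$ with $Lu^m\in L^1\cap L^\infty$. By Lemma
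\ref{lem-elliptic} it is densely defined and its closure is
$m$-accretive in $L^1$. The Crandall--Liggett theorem \cite{CL} gives a
strongly continuous semigroup
$$S(t)f=\lim_{n\to\infty}J_{t/n}^nf$$
on $L^1$, and $u(t)=S(t)u_0$ is the mild solution of \eqref{eqn-u}. The
maps $S(t)$ preserve order, commute with translations, satisfy
\eqref{eqn-contract-ell}, and transform under rescaling as stated after
\eqref{eqn-rescaled}. For $u_0\in L^1\cap L^\infty$, summing the implicit
steps and using \eqref{eqn-power} gives
\begin{equation}\label{eqn-weak}
u(t_2)-u(t_1)=L\int_{t_1}^{t_2}u^m\,dt.
\end{equation}
We also have the homogeneity
\begin{equation}\label{eqn-hom}
S(t)(cf)=c\,S(c^{m-1}t)f,\qquad c>0.
\end{equation}
Taking $c^{m-1}=1+h/t$ and using the contraction, we obtain the estimate of
B\'enilan and Crandall \cite{BC},
\begin{equation}\label{eqn-BC}
\|u(t+h)-u(t)\|_1\le C(m)\,\frac ht\,\|u_0\|_1,\qquad 0\le h\le t.
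\end{equation}

\begin{lem}\label{lem-mass}
Assume that $m>1$, or that {\rm (H2)} holds and $m>m_c$. Then $J_\lambda$
and $S(t)$ preserve the integral.
\end{lem}

\begin{proof}
By \eqref{eqn-elliptic}, \eqref{eqn-weak} and density, it suffices to show
that $\int LV\,dx=0$ when $V\in L^p$ and $LV\in L^1 \cap L^\infty$. If
$p=1$ this follows by integrating \eqref{eqn-dynkin}. If $m<1$, take
$\chi\in C_c^\infty$ equal to $1$ near the origin and test with
$\chi(A(r)^{-1}x)$. By Lemma \ref{lem-operators},
$$\big\|L^*[\chi(A(r)^{-1}\cdot)]\big\|_{p'}=r^{-1}D(r)^{1-m}\|L_r^*\chi\|_{p'}
\le \frac{C}{t(r)}\to0. \qedhere$$
\end{proof}

Notice that an exponent $\psi_0$ as in \eqref{eqn-stable} satisfies (H1)
and (H2) itself, with $A(r)=(1+r)^E$. We denote its semigroup by $S_0$.

\begin{cor}\label{cor-stability}
Let $\psi_0$ satisfy \eqref{eqn-stable} and let $m>m_c$. If $L_n\to L_0$
and $f_n\to f$ in $L^1$, then $S_n(t)f_n\to S_0(t)f$ in $L^1$ for all
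$t\ge0$.
\end{cor}

\begin{proof}
Let $g\in L^1\cap L^\infty$. By local compactness, Lemma
\ref{lem-operators} and uniqueness, $J_\lambda^{(n)}g\to J^{(0)}_\lambda g$
in $L^1_{\rm loc}$. If $g\ge0$, then
$\|J^{(n)}_\lambda g\|_1\le\|g\|_1=\|J^{(0)}_\lambda g\|_1$ by Lemma
\ref{lem-mass}, so the convergence holds in $L^1$. The same follows for any
$g$, because $|J^{(n)}_\lambda g|\le J^{(n)}_\lambda|g|$. By the theorem of
Brezis and Pazy \cite{BP}, pointwise convergence of the resolvents of
densely defined $m$-accretive operators implies that of their semigroups.
\end{proof}

\section{The stable case}\label{sec-stable}

Here we prove the uniqueness in Theorem \ref{thm-fundamental}. Existence
will come out of the compactness argument of the next section. The main
step is a comparison principle for time integrals, which is valid for every
L\'evy operator.

\begin{lem}\label{lem-potential}
Let $u,\tilde u$ be solutions with data
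$u_0,\tilde u_0\in L^1\cap L^\infty$. Assume that $u_0-\tilde u_0=LZ_0$,
where $Z_0\in L^\infty$ and $Z_0\le K_0$. Then
$$Z_0+\int_0^t(u^m-\tilde u^m)\,ds\le K_0\qquad\mbox{for all } t>0.$$
\end{lem}

\begin{proof}
Let $u_1=J_\lambda u_0$, $\tilde u_1=J_\lambda\tilde u_0$ and
$Z_1=Z_0+\lambda(u_1^m-\tilde u_1^m)$. Then $LZ_1=u_1-\tilde u_1$. On
$\{Z_1>K_0+\delta\}$ we have $u_1^m-\tilde u_1^m>\delta/\lambda$, so $LZ_1$
is bounded below there by a positive constant. Lemma \ref{lem-max} gives
$Z_1\le K_0$. We repeat this $n$ times with $\lambda=t/n$, and let
$n\to\infty$ using \eqref{eqn-power}.
\end{proof}

From now on we fix
\begin{equation}\label{eqn-ell}
e=1+\max_ie_i,\qquad \ell>e(N+1).
\end{equation}

\begin{prop}\label{prop-unique}
Under the assumptions of Theorem \ref{thm-fundamental}, two fundamental
solutions of the same mass coincide.
\end{prop}

\begin{proof}
By \eqref{eqn-stable}, $|\psi_0(\xi)|\ge c|\xi|^{1/e}$ for $|\xi|\ge1$.
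Since $\re\psi_0\ge0$, the function $(1+\sigma\psi_0)^{-\ell}$ is
integrable. Hence the measure $\Pi_\sigma$ associated with $L_0$ has a
bounded density, which then lies in $L^{p'}$.

Let $w,\tilde w$ be the two solutions and set
$$U(t)=\int_0^tw^m\,ds,\qquad \tilde U(t)=\int_0^t\tilde w^m\,ds.$$
These are non-negative and tend to zero in $L^p$ as $t\to0$. By
\eqref{eqn-weak},
$$L_0U(t)=w(t)-M\delta_0,\qquad L_0\tilde U(t)=\tilde w(t)-M\delta_0.$$
For $t,\tau>0$ let $Z_0=U(t)-\tilde U(\tau)$. The Dirac masses cancel, and
$L_0Z_0=w(t)-\tilde w(\tau)\in L^1\cap L^\infty$. By \eqref{eqn-mean},
$Z_0$ is bounded, and by \eqref{eqn-mean2}
$$Z_0\le\|\Pi_\sigma\|_{p'}\|U(t)\|_p+\ell\sigma\|\tilde w(\tau)\|_\infty.$$
Lemma \ref{lem-potential} shows that $U(t+s)-\tilde U(\tau+s)$ obeys the
same bound for every $s>0$. We let $t\to0$, then $\sigma\to0$, and obtain
$U(s)\le\tilde U(s+\tau)$. Letting $\tau\to0$ and exchanging the two
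solutions gives $U=\tilde U$. Thus $w=\tilde w$.
\end{proof}

\section{The general case}\label{sec-general}

This section proves Theorem \ref{thm-main} and completes the proof of
Theorem \ref{thm-fundamental}. Throughout, (H1) and (H2) hold, $m>m_c$ and
$m\neq1$. We use Potter's bounds \cite[Theorem 1.5.6]{BGT} in the following
form: for every $\delta>0$ and all $0<\sigma\le r$,
\begin{equation}\label{eqn-potter}
\frac{a_i(r)}{a_i(\sigma)}\le C\Big(\frac r\sigma\Big)^{e},\qquad
\frac{D(r)}{D(\sigma)}\le C_\delta\Big(\frac r\sigma\Big)^{\kappa+\delta}.
\end{equation}
We fix $\kappa'=\kappa+\delta$ with $\kappa'(1-m)<1$.

The measure $\Pi_\sigma$ may be singular. The next lemma shows that it has
the expected size once it is averaged at a fixed scale.

\begin{lem}\label{lem-kernel}
Let $k$ be a probability density such that $\hat k$ has compact support.
There is a constant $C$, depending on $k$, such that for all $\sigma>0$ the
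function
$$x\mapsto D(\sigma)\,(\Pi_\sigma*k)(A(\sigma)x)$$
is bounded by $C$ and has Lipschitz constant at most $C$.
\end{lem}

\begin{proof}
Let $\hat k$ be supported in $|\xi|\le\Lambda$. By Fourier inversion it
suffices to prove
\begin{equation}\label{eqn-fourier}
\int_{|\xi|\le\Lambda}\frac{1+|A(\sigma)\xi|}{|1+\sigma\psi(\xi)|^{\ell}}\,d\xi
\le\frac C{D(\sigma)}.
\end{equation}
Since $\re\psi\ge0$, we have $|1+\sigma\psi|\ge\max(1,\sigma|\psi|)$. By
(H2) there is $r_0\ge1$ such that $|\psi_r|\ge c>0$ on the unit sphere for
$r\ge r_0$. For $\sigma\le r_0$ the bound \eqref{eqn-fourier} is obvious.
For $\sigma>r_0$ we claim that
\begin{equation}\label{eqn-lower}
\sigma|\psi(\xi)|\ge c\,|A(\sigma)\xi|^{1/e}\qquad\mbox{if } |\xi|\le\Lambda,\ |A(\sigma)\xi|\ge1.
\end{equation}
If $|A(r_0)\xi|\le1$, choose $r\in[r_0,\sigma]$ with $|A(r)\xi|=1$. Then
$r|\psi(\xi)|\ge c$, and $|A(\sigma)\xi|\le C(\sigma/r)^e$ by
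\eqref{eqn-potter}. If $|A(r_0)\xi|>1$, then $\xi$ lies in a fixed compact
set not containing the origin. There $|\psi|\ge c$ by (H1), while
$|A(\sigma)\xi|\le C\sigma^e$. This proves \eqref{eqn-lower}. The integrand
in \eqref{eqn-fourier} is therefore at most
$C(1+|A(\sigma)\xi|)^{1-\ell/e}$, and \eqref{eqn-ell} finishes the proof.
\end{proof}

We fix a Schwartz function $k$ as in the lemma with $k(0)>0$. For instance,
take a multiple of $|\hat\varphi|^2$, with $0\le\varphi\in C_c^\infty$ and
$\varphi\not\equiv0$.

Until the proof of the Theorems we assume that $u_0\in L^1$ is positive and
that, for some $K$,
\begin{equation}\label{eqn-loglip}
u_0(x+h)\le e^{K|h|}u_0(x)\qquad\mbox{for all } x,h\in\R^N.
\end{equation}
Such a function is bounded and $\|\nabla u_0\|_1\le KM$. These functions
are dense among non-negative integrable functions, as is seen by
convolution with $c\,K^Ne^{-K|x|}$ for large $K$. The constants below may
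depend on $u_0$.

\begin{prop}\label{prop-bound}
Let $\beta=(m-1+1/\kappa')^{-1}$, so that $\beta>0$ and $\beta(m-1)<1$.
Then
$$\|u_r(s)\|_\infty\le C\max(1,s^{-\beta})\qquad\mbox{for all } r,s>0.$$
\end{prop}

\begin{proof}
Let $y(t)=\|u(t)\|_\infty$, a non-increasing function. Choose $h_0>0$ so
that $e^{Kh_0}\le2$ and $k\ge k(0)/2$ on $|h|\le h_0$. For $|h|\le h_0$
and $2\le c\le4$ we have $u_0\le c\,u_0(\cdot+h)$. By comparison and
\eqref{eqn-hom},
$$u(x,t)\le c\,u(x+h,c^{m-1}t).$$
Let $I$ be the interval with endpoints $2^{m-1}t$ and $4^{m-1}t$. Its
length is a fixed positive multiple of $t$, and $I\subset[t/4,\infty)$. Set
$V=|I|^{-1}\int_Iu^m\,ds$. Raising the last inequality to the power $m$ and
averaging over $c^{m-1}t \in I$ and over $h$, we find
$$u(t)^m\le C\,k*V.$$
By \eqref{eqn-weak} we have $LV\ge-Cy(t/4)/t$, and by \eqref{eqn-power}
$\|V\|_p\le Cy(t/4)^{m-1/p}$. Lemma \ref{lem-kernel} gives
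$\|\Pi_\sigma*k\|_{p'}\le CD(\sigma)^{-1/p}$. Hence \eqref{eqn-mean2}
implies, for all $\sigma>0$,
\begin{equation}\label{eqn-y}
y(t)^m\le C\,y(t/4)^{m-1/p}D(\sigma)^{-1/p}+C\,\frac\sigma t\,y(t/4).
\end{equation}

Put $Y(r)=D(r)y(t(r))$ and $\bar Y(r)=D(r)y(t(r)/4)$. Multiplying
\eqref{eqn-y} at $t=t(r)$ by $D(r)^m$ gives
$$Y^m\le C\,\bar Y^{m-1/p}\Big(\frac{D(r)}{D(\sigma)}\Big)^{1/p}+C\,\frac\sigma r\,\bar Y.$$
Suppose that $\bar Y\ge1$ and choose $\sigma=\epsilon r\bar Y^{m-1}$, where
$0<\epsilon<1$. The last term equals $C\epsilon\bar Y^m$. By
\eqref{eqn-potter}, the first term on the right is at most
$C_\epsilon\bar Y^{m-1}$ if $m>1$, and at most
$C_\epsilon\bar Y^{m\kappa'(1-m)}$ if $m<1$. Both exponents are smaller
than $m$. If $\bar Y\le1$, then $Y\le1$. In all cases, for every $\eta>0$,
$$Y(r)\le\eta\,\bar Y(r)+C_\eta.$$
By regular variation there is $\lambda>1$ with $t(r/\lambda)\le t(r)/4$ for
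large $r$. Then $\bar Y(r)\le C_1Y(r/\lambda)$. Taking $\eta=1/(2C_1)$ we
get $Y(r)\le\frac12Y(r/\lambda)+C$ for large $r$. Since $Y$ is bounded on
bounded intervals, it is bounded. This proves the Proposition for $s\ge1$.

For $s<1$ choose $\sigma\in(0,r)$ with $t(\sigma)=s\,t(r)$, and let
$R=D(r)/D(\sigma)$. Then $\|u_r(s)\|_\infty=R\,Y(\sigma)\le CR$. By
\eqref{eqn-potter},
$$s=\frac\sigma r\,R^{1-m}\le CR^{-1/\beta},$$
so that $R\le Cs^{-\beta}$.
\end{proof}

Together with \eqref{eqn-power}, the Proposition gives
\begin{equation}\label{eqn-dominated}
\|u_r(s)^m\|_p\le g(s):=C\max\big(1,s^{-\beta(m-1)_+}\big),
\end{equation}
and $g$ is integrable near $s=0$. We can now prove compactness without any
regularity theory.

\begin{lem}\label{lem-compact}
Let $s>0$ and $r_n\to\infty$. Then $u_{r_n}(s)$ has a subsequence which
converges in $L^1(\R^N)$.
\end{lem}

\begin{proof}
Let $r\ge1$ and $\tau\in(0,s)$, and set
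$$v=u_r(s)^m,\qquad V=\frac1\tau\int_s^{s+\tau}u_r^m\,ds'.$$
The functions $u_r(s')$, $s'\ge s$, are uniformly bounded in
$L^1\cap L^\infty$. Thus \eqref{eqn-BC}, \eqref{eqn-power} and
\eqref{eqn-weak} give
$$\|v-V\|_p\le C\tau^{1/p},\qquad\|L_rV\|_p\le C/\tau.$$
Let $\Pi^r_\epsilon$ be the measure $\Pi_\epsilon$ associated with $L_r$.
It is the image of $\Pi_{\epsilon r}$ under $A(r)^{-1}$, and by
\eqref{eqn-mean2}
$$\|V-\Pi^r_\epsilon*V\|_p\le C\epsilon/\tau.$$
Next let $k_\eta=\eta^{-N}k(\cdot/\eta)$ and
$k^r_\eta=D(r)k_\eta(A(r)\cdot)$. The $L^1$ contraction gives
$$\|u_r(\cdot-A(r)^{-1}h,s')-u_r(\cdot,s')\|_1\le\|u_0(\cdot-h)-u_0\|_1\le KM|h|.$$
Hence $\|V-k^r_\eta*V\|_p\le C\eta^{1/p}$. With
$G=\Pi^r_\epsilon*k^r_\eta$ we conclude that
\begin{equation}\label{eqn-approx}
\|v-G*V\|_p\le C\big(\tau^{1/p}+\epsilon/\tau+\eta^{1/p}\big),
\end{equation}
where $C$ does not depend on $r,\tau,\epsilon,\eta$.

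Fix $\tau,\epsilon,\eta$ so that the right hand side is as small as we
please. The matrices $A(r)A(\epsilon r)^{-1}$ are bounded in $r$. By Lemma
\ref{lem-kernel}, applied to $k_\eta$, the probability densities $G$ are
therefore Lipschitz uniformly in $r$. Interpolation gives
$\|G(\cdot+h)-G\|_{p'}\le C|h|^{1/p}$, so the functions $G*V$ are uniformly
bounded and uniformly H\"older continuous. By \eqref{eqn-approx} the
functions $v$ are precompact in $L^p_{\rm loc}$. Being uniformly bounded,
the functions $u_r(s)=v^{1/m}$ are precompact in $L^1_{\rm loc}$.

It remains to show that no mass escapes. Let $\chi\in C_c^\infty$, with
$0\le\chi\le1$ and $\chi=1$ near the origin, and let
$\chi_R=\chi(R^{-E}\cdot)$. Since $u_r(0)\to M\delta_0$, formulas
\eqref{eqn-weak} and \eqref{eqn-dominated} and Lemma \ref{lem-operators}
give
$$\limsup_{r\to\infty}\Big|\int\chi_R\,u_r(s)\,dx-M\Big|
\le\|L_0^*\chi_R\|_{p'}\int_0^sg\,ds'=C\,R^{-1+\kappa(1-m)_+}.$$
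The exponent is negative because $m>m_c$. As $\|u_r(s)\|_1=M$, the sequence
is tight.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-fundamental} and \ref{thm-main}]
Let $u_0$ satisfy \eqref{eqn-loglip} and let $r_n\to\infty$. By Lemma
\ref{lem-compact} and a diagonal argument, we may assume that
$u_{r_n}(1/i)$ converges in $L^1$ for every integer $i\ge1$. By Corollary
\ref{cor-stability}, $u_{r_n}(s)$ then converges in $L^1$ to some $w(s)$
for every $s>0$, and $w(s)=S_0(s-s')w(s')$ for $0<s'<s$. The limit is
bounded at positive times, has integral $M$, and satisfies
\eqref{eqn-dominated}. By dominated convergence and Lemma
\ref{lem-operators} we may pass to the limit in \eqref{eqn-weak}, to get
$$w(s)=M\delta_0+L_0\int_0^sw^m\,ds'.$$
Thus $w$ is a fundamental solution of mass $M$.

Applied to $L=L_0$, this proves the existence of $B_M$, which is unique by
Proposition \ref{prop-unique}. For every $R>0$ the function
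$R^\kappa B_M(R^Ex,R^\gamma t)$ is again a fundamental solution of mass
$M$. Uniqueness therefore gives \eqref{eqn-baren}, with $F_M=B_M(\cdot,1)$.

For general $L$, every subsequential limit equals $B_M$, so
$u_r(1)\to F_M$ in $L^1$. Comparing the solutions with data $u_0$ and
$cu_0$, $c>1$, shows that $F_M$ is non-decreasing in $M$. In particular
\begin{equation}\label{eqn-FM}
\|F_M-F_{M'}\|_1=|M-M'|.
\end{equation}
The rescaling \eqref{eqn-rescaled} preserves $L^1$ norms. Hence the
contraction and \eqref{eqn-FM} extend the convergence from the dense class
\eqref{eqn-loglip} to all non-negative $u_0\in L^1$.
\end{proof}

\begin{rem}
If $0\le u_0\le C(1+|x|)^{-N-1}$, then by comparison the bound of
Proposition \ref{prop-bound} still holds. The convergence then takes place
in every $L^q$ with $1\le q<\infty$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor-variance}]
We have $\psi(\xi)=-i\mu\cdot\xi+\frac12\xi\cdot\Sigma\xi+o(|\xi|^2)$. If
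$\mu\cdot\xi=0$ and $\xi\cdot\Sigma\xi=0$, then $\xi\cdot X_t=0$ almost
surely, so $\xi=0$ by (H1). Hence (H2) holds with $A(r)=(1+r)^E$, where
$E=\frac12I$ in case (i) and
$E=\operatorname{diag}(1,\frac12,\dots,\frac12)$ in case (ii). Since
$t(r)\sim r^\gamma$, the claim follows from Theorem \ref{thm-main},
\eqref{eqn-baren} and the continuity of dilations in $L^1$.
\end{proof}

\section{Operators that admit a profile}\label{sec-converse}

We have seen that (H1) and (H2) produce an asymptotic profile. In
particular, (ii) implies (i) in Theorem \ref{thm-converse}. We now recover
both conditions from the existence of a profile. The point is that the
profile determines the behavior of $\psi$ near the origin.

Throughout this section $m>1$, and $a(t)$ and $F$ are as in (i). We write
$F^{[b]}=b^{-N}F(\cdot/b)$.

\begin{lem}\label{lem-H1}
Condition {\rm (H1)} holds.
\end{lem}

\begin{proof}
If $\psi(\xi)=0$ with $\xi\neq0$, then $\xi\cdot X_t\in2\pi\mathbb Z$
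almost surely. The indicator functions of
$\Omega_\pm=\{x : \pm\cos\xi\cdot x>0\}$ are then annihilated by $L$. By
the comparison in Lemma \ref{lem-elliptic}, a solution with bounded
non-negative data vanishing outside $\Omega_\pm$ vanishes there at all
times. Two such solutions of mass one stay at $L^1$ distance $2$, which
contradicts (i).
\end{proof}

Fix a bounded probability density $u_0$. We may assume that $a$ is
continuous on $[0,\infty)$. Indeed, by Lemma \ref{lem-mass} the equation
$$\int e^{-|x|/\tilde a(t)}u(x,t)\,dx=\int e^{-|x|}F\,dx$$
defines a continuous function $\tilde a$, and (i) implies
$\tilde a/a\to1$. Since $u$ is bounded, we also have
$\liminf_{t\to\infty}a(t)>0$.

Let $H=\widehat{F^m}$, and choose $\varrho>0$ so that $\re H\ge c>0$ on
$|\xi|\le2\varrho$. Let $\mathcal B=\{|\xi|\le\varrho\}$ and
$$q(a)=\max_{\xi\in\mathcal B}|\psi(\xi/a)|>0.$$

\begin{lem}\label{lem-limit}
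There is a continuous function $\psi_\infty$ on $\mathcal B$ such that
$\psi(\xi/a)/q(a)\to\psi_\infty(\xi)$ uniformly as $a\to\infty$. It does
not vanish identically on any segment issuing from the origin.
\end{lem}

\begin{proof}
Let $t_n\to\infty$ be arbitrary and set $a_n=a(t_n)$. Let $L_n$ have
exponent $\psi_n(\xi)=\psi(\xi/a_n)/q(a_n)$, and let $z_n(s)=S_n(s)F$. With
$\tau_n=a_n^{N(m-1)}/q(a_n)$, the function $a_n^Nu(a_nx,t_n+\tau_ns)$
solves the same equation as $z_n$. By (i) and the contraction,
\begin{equation}\label{eqn-zn}
\sup_{s\ge0}\big\|z_n(s)-F^{[b_n(s)]}\big\|_1\to0,\qquad
b_n(s)=\frac{a(t_n+\tau_ns)}{a_n}.
\end{equation}
Taking Fourier transforms in \eqref{eqn-weak}, we have
\begin{equation}\label{eqn-zhat}
\hat z_n(\xi,s)-\hat F(\xi)=-\psi_n(\xi)\int_0^s\widehat{z_n^m}(\xi,s')\,ds'.
\end{equation}
Since $|\psi_n|\le1$ on $\mathcal B$ and $0\le z_n\le\|F\|_\infty$, the
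functions $\hat z_n$ are Lipschitz in $s$, uniformly in $n$ and in
$\xi\in\mathcal B$.

The map $b\mapsto\hat F(b\,\cdot)$ from $[1/2,2]$ to $C(\mathcal B)$ is
continuous. It is also injective: otherwise iteration would give $\hat F=1$
near the origin, whereas $|\hat F(\xi)|<1$ for $\xi\neq0$. The functions
$b_n$ are continuous and $b_n(0)=1$. It follows from \eqref{eqn-zn} that
there is $s_0>0$ such that, for large $n$, $b_n$ takes values in $[1/2,2]$
on $[0,s_0]$. For the same reason a subsequence of $b_n$ converges
uniformly there to a continuous function $b$ with $b(0)=1$. The bound
$z_n\le\|F\|_\infty$ forces $b\ge1$.

Along this subsequence $z_n^m\to(F^{[b(s)]})^m$ in $L^1$, uniformly on
$[0,s_0]$. By the choice of $\varrho$, the integral in \eqref{eqn-zhat}
with $s=s_0$ stays away from zero on $\mathcal B$. Hence $\psi_n$ converges
uniformly on $\mathcal B$ to some $\psi_\infty$ with
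$\max|\psi_\infty|=1$, and
$$\hat F(b(s)\xi)-\hat F(\xi)=-\psi_\infty(\xi)\int_0^sb(s')^{-N(m-1)}H(b(s')\xi)\,ds'.$$
After division by $s$, the right hand side tends uniformly to
$-\psi_\infty H\not\equiv0$ as $s\to0$. In particular $b(s)>1$ for small
$s>0$. On the other hand,
$$\frac{\hat F(b\xi)-\hat F(\xi)}{b-1}\to\xi\cdot\nabla\hat F\qquad\mbox{as } b\to1$$
in distributions in the interior of $\mathcal B$. This distribution is not
zero, since $\hat F$ is not constant along rays. Therefore $(b(s)-1)/s$ has
a limit $c_0\in(0,\infty)$, and
\begin{equation}\label{eqn-identify}
-\psi_\infty H=c_0\,\xi\cdot\nabla\hat F.
\end{equation}
Together with $\max|\psi_\infty|=1$, this determines $\psi_\infty$ in terms
of $F$ alone. Thus $\psi_n\to\psi_\infty$ for every sequence
$t_n\to\infty$.

The function $a$ is unbounded. If not, choose $t_n$ with
$a(t_n)\to\bar a=\limsup_{t\to\infty}a(t)\in(0,\infty)$. For small $s>0$ we
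would get $a(t_n+\tau_ns)\to\bar a\,b(s)>\bar a$ along a subsequence, which
is absurd. By continuity, every sequence $a_n\to\infty$ is eventually of
the form $a(t_n)$ with $t_n\to\infty$. This proves the convergence.

Finally, \eqref{eqn-identify} gives
$$\hat F(\xi)-\hat F(\epsilon\xi)=-\frac1{c_0}\int_\epsilon^1(\psi_\infty H)(s\xi)\,\frac{ds}s.$$
If $\psi_\infty$ vanished on the segment from $0$ to $\xi\neq0$, we would
obtain $\hat F(\xi)=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
It remains to verify (H2). By Lemma \ref{lem-limit}, for $\lambda\ge1$,
$$\frac{q(\lambda a)}{q(a)}\to\max_{|\xi|\le\varrho/\lambda}|\psi_\infty(\xi)|>0\qquad\mbox{as } a\to\infty.$$
Hence $q$ is regularly varying with some index $-\alpha$, see
\cite[Theorem 1.4.1]{BGT}, and
$\psi_\infty(\xi/\lambda)=\lambda^{-\alpha}\psi_\infty(\xi)$. Since
$\psi_\infty$ is continuous and $\psi_\infty(0)=0$, we have $\alpha>0$. Let
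$\psi_0$ be the homogeneous extension of $\psi_\infty$ to $\R^N$. By Lemma
\ref{lem-limit} it vanishes only at the origin. For
$|\xi|\le\lambda\varrho$ we have, uniformly,
$$\frac{\psi(\xi/a)}{q(a)}=\frac{q(a/\lambda)}{q(a)}\cdot
\frac{\psi\big((\xi/\lambda)/(a/\lambda)\big)}{q(a/\lambda)}
\to\lambda^\alpha\psi_\infty(\xi/\lambda)=\psi_0(\xi).$$
By \cite[Theorems 1.5.12 and 1.8.2]{BGT} there is a continuous increasing
function $a_1(r)\ge1$, regularly varying with index $1/\alpha$, such that
$r\,q(a_1(r))\to1$. Then (H2) holds with $A(r)=a_1(r)I$.

Theorem \ref{thm-main} now applies. Comparing it with (i), we see that
$F^{[b]}$ with $b=a(t(r))/a_1(r)$ converges to $F_1$ in $L^1$. These values
of $b$ must stay in a compact subset of $(0,\infty)$, so $F_1=F^{[b]}$ for
some $b>0$.
\end{proof}

\section{Appendix}

We show here that the sign condition in Theorem \ref{thm-main} can be
dropped. Set $F_0=0$, and $F_M=-F_{-M}$ for $M<0$.

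\begin{thm}\label{thm-signed}
Assume {\rm (H1)} and {\rm (H2)}, and let $m>m_c$, $m\neq1$. For every
$u_0\in L^1(\R^N)$, with $M=\int u_0\,dx$, we have $u_r(\cdot,1)\to F_M$ in
$L^1(\R^N)$ as $r\to\infty$.
\end{thm}

\begin{proof}
By the contraction, the masses of the positive and negative parts
$u_\pm(t)$ decrease to limits $M_\pm$. Lemma \ref{lem-mass} gives
$M_+-M_-=M$. For $t>s$ we have $u_\pm(t)\le S(t-s)u_\pm(s)$ by comparison,
and therefore
$$\|S(t-s)u_\pm(s)-u_\pm(t)\|_1\le\|u_\pm(s)\|_1-M_\pm.$$
Fix $s$ and apply Theorem \ref{thm-main} to the data $u_\pm(s)$. The time
shift is negligible by \eqref{eqn-BC}. Letting then $s\to\infty$ and using
\eqref{eqn-FM}, we find that $(u_r(\cdot,1))_\pm\to F_{M_\pm}$ in $L^1$.

The product of the positive and negative parts vanishes, so
$F_{M_+}F_{M_-}=0$ a.e. Since the profiles are ordered, one of $M_\pm$ is
zero. Hence $u_r(\cdot,1)\to F_{M_+}-F_{M_-}=F_M$.
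\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCL} L. Addario-Berry, G. Barill, H. Cairns, J. Lin,
\emph{Symmetric cooperative motion in higher dimensions}, arXiv:2606.13459.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, \emph{Regularizing effects of
homogeneous evolution equations}, in Contributions to Analysis and
Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular
Variation}, Cambridge Univ. Press, 1987.

\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion
equations. Smoothing effects, Green functions, and functional
inequalities}, J. Funct. Anal. 284 (2023); arXiv:2205.06850.

\bibitem{BP} H. Brezis, A. Pazy, \emph{Convergence and approximation of
semigroups of nonlinear operators in Banach spaces}, J. Funct. Anal. 9
(1972), 63--74.

\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups
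of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93
(1971), 265--298.

\bibitem{CP} M. G. Crandall, M. Pierre, \emph{Regularizing effects for
$u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.

\bibitem{DS} P. Daskalopoulos, N. Sesum, \emph{On the extinction profile of
solutions to fast diffusion}, J. Reine Angew. Math. 622 (2008), 95--119.

\bibitem{EFL} M. Escobedo, E. Feireisl, Ph. Lauren\c cot, \emph{Large time
behavior for degenerate parabolic equations with dominating convective
term}, Comm. Partial Differential Equations 25 (2000), 73--99.

\bibitem{FK} A. Friedman, S. Kamin, \emph{The asymptotic behavior of gas in
an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980),
551--563.

\bibitem{GK} B. V. Gnedenko, A. N. Kolmogorov, \emph{Limit Distributions
for Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for
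$u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985),
145--158.

\bibitem{KV} S. Kamin, J. L. V\'azquez, \emph{Fundamental solutions and
asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat.
Iberoamericana 4 (1988), 339--354.

\bibitem{LP} T.-P. Liu, M. Pierre, \emph{Source-solutions and asymptotic
behavior in conservation laws}, J. Differential Equations 51 (1984),
419--441.

\bibitem{PQR} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, \emph{Nonlocal
filtration equations with rough kernels}, Nonlinear Anal. 137 (2016),
402--425.

\bibitem{PQRC} A. de Pablo, F. Quir\'os, J. Ruiz-Cases, \emph{Positivity
and asymptotic behaviour of solutions to a generalized nonlocal fast
diffusion equation}, arXiv:2403.06647.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of
$u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6
(1982), 175--187.

\bibitem{St} C. Stone, \emph{A local limit theorem for nonlattice
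multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965),
546--551.

\bibitem{TEJ} F. del Teso, J. Endal, E. R. Jakobsen, \emph{Uniqueness and
properties of distributional solutions of nonlocal equations of porous
medium type}, Adv. Math. 305 (2017), 78--143.

\bibitem{V} J. L. V\'azquez, \emph{Barenblatt solutions and asymptotic
behaviour for a nonlinear fractional heat equation of porous medium type},
J. Eur. Math. Soc. 16 (2014), 769--803.

\end{thebibliography}

\end{document}
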